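\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\KK}{\mathcal K}
\newcommand{\lp}{\texttt{(}}
\newcommand{\rp}{\texttt{)}}
\newcommand{\disp}{\operatorname{disp}}

\begin{document}

\begin{center}
{\Large One-Terminal Chord Diagrams with Bounded Crossings}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A chord diagram is 1-terminal if all of its chords but one are crossed on the
right. Lukas Nabergall conjectured that the triangle-free 1-terminal diagrams
are counted by the semi-Baxter numbers and the bipartite ones by the Baxter
numbers. We prove both conjectures. The first is the case $d=2$ of an
enumeration, valid for every $d\ge 2$, of the 1-terminal diagrams with no $d+1$
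pairwise crossing chords. We show that these diagrams correspond to oscillating
tableaux obeying a simple subsequence condition, derive a one-term recurrence
for their generating function, and find their exponential growth rate to be
\[
\min_{0<t<1/(d-1)}\ \sum_{j=1}^{d}\frac{(d-j+1)\,t^{j-2}}{(1-(d-1)t)^{j}}.
\]
In the bipartite case we give a bijection to Baxter permutations under which
the two color classes record ascents and descents.
\end{abstract}

\section{Introduction}

Marie and Yeats \cite{marie} solved a Dyson--Schwinger equation by a sum over
chord diagrams in which the leading role is played by the terminal chords. Here
a \emph{diagram} of size $n$ is a perfect matching of $[2n]=\{1,2,\ldots,2n\}$,
and a \emph{chord} $(i,j)$ has \emph{opener} $i$ and \emph{closer} $j>i$. If
$i<i'<j<j'$, the chords $(i,j)$ and $(i',j')$ \emph{cross}, and the second is a
\emph{right neighbor} of the first. A chord is \emph{terminal} if it has no
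right neighbor, and a diagram is \emph{1-terminal} if it has exactly one
terminal chord. Courtiel and Yeats \cite{courtiel} showed that there are
$(2n-3)!!$ such diagrams of size $n$.

Nabergall \cite{nabergall} took up the enumeration of 1-terminal diagrams under
restrictions on the intersection graph, the graph whose vertices are the chords
and whose edges are the crossings. He proved that forbidding the so-called top
cycles leaves a class counted by the Catalan numbers, and he proposed counting
sequences for several other classes. In particular, he conjectured that the
1-terminal diagrams of size $n+1$ with triangle-free intersection graph are
counted by the semi-Baxter numbers
\begin{equation}\label{eq:semi}
1,\ 2,\ 6,\ 23,\ 104,\ 530,\ 2958,\ \ldots\qquad(n\ge 1),
\end{equation}
sequence A117106 in \cite{oeis}, and that those with bipartite intersection
graph are counted by the Baxter numbers
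\begin{equation}\label{eq:bax}
1,\ 2,\ 6,\ 22,\ 92,\ 422,\ 2074,\ \ldots\qquad(n\ge 1),
\end{equation}
sequence A001181. We will prove both statements.

A set of $k$ pairwise crossing chords is a \emph{$k$-crossing}, so that a
triangle is a 3-crossing. For $d\ge 2$, let $a_d(n)$ denote the number of
1-terminal diagrams of size $n$ with no $(d+1)$-crossing. If the 1-terminal
condition is dropped, the count is due to Gouyou-Beauchamps \cite{gouyou} for
$d=2$ and to Chen, Deng, Du, Stanley and Yan \cite{chen} in general, and the
growth rate is $4d^2$. To our knowledge $a_d(n)$ has not been determined for any
$d\ge2$. We treat all $d$ at once.

The paper is arranged as follows. Section 2 replaces 1-terminality by a local
condition. Section 3 translates this condition into the language of oscillating
tableaux, and Section 4 deduces a recurrence that determines $a_d(n)$. Section 5
solves the recurrence for $d=2$ and so establishes (\ref{eq:semi}). Section 6
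finds the growth rate for each $d$. Section 7, which does not use tableaux,
establishes a refinement of (\ref{eq:bax}).

\section{Bare Chords}

Whether a given chord is terminal depends on the whole of the diagram beneath
it. Whether a diagram is 1-terminal turns out to be much easier to check.

\textbf{Definition}\quad A chord is \emph{bare} if no opener lies strictly
between its endpoints. The \emph{last} chord of a diagram is the one with the
largest opener.

The last chord is always bare. In the diagram $1\,5/2\,4/3\,6$ it is the only
bare chord, while in $1\,5/2\,3/4\,6$ the chord $2\,3$ is bare as well.

\begin{prop}\label{bare}
A diagram of size $n$ is 1-terminal if and only if its last chord has closer
$2n$ and no other chord is bare.
\end{prop}

\noindent\textbf{Proof}\quad Every bare chord is terminal, and so is the chord
with closer $2n$. Hence the two conditions are necessary.

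Conversely, suppose they hold and that $c$ is a terminal chord other than the
last chord. Since $c$ is not bare, there is an opener between its endpoints. Let
$c'$ be the chord with the largest such opener. As $c$ is terminal, $c'$ closes
before $c$ does. It follows that $c'$ is bare and that its closer is not $2n$.
So $c'$ is a bare chord other than the last chord, a contradiction. \qed

\section{A Code for 1-Terminal Diagrams}

We use the correspondence between diagrams and oscillating tableaux due to
Stanley and Sundaram \cite{sundaram}, in the form given in \cite{chen}. Start
with the empty tableau and visit the points $j=2n,2n-1,\ldots,1$ in turn. If $j$
is the closer of the chord $(i,j)$, insert $i$ by Schensted row insertion. If
$j$ is an opener, it is the largest entry of the current tableau; delete it.

\begin{theorem}[\cite{chen}]\label{cddsy}
Taking the successive shapes of these tableaux is a bijection from diagrams of
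size $n$ to sequences of $2n+1$ partitions that begin and end with $\emptyset$
and change by one cell at each step. A diagram has no $(d+1)$-crossing if and
only if all of its shapes have at most $d$ rows.
\end{theorem}

Record the letter $i$ when a cell is added to row $i$ and the letter $\bar r$
when a cell is removed from row $r$. The resulting word is the \emph{code} of
the diagram. Here is the computation for $1\,3/2\,5/4\,6$.
\[
\begin{array}{c|cccccc}
\text{point} & 6 & 5 & 4 & 3 & 2 & 1\\ \hline
\rule[-4mm]{0mm}{11mm}\text{tableau} & 4 &
\begin{matrix}2\\[-1mm]4\end{matrix} & 2 &
\begin{matrix}1\\[-1mm]2\end{matrix} & 1 & \emptyset\\ \hline
\rule{0mm}{5mm}\text{letter} & 1 & 2 & \bar2 & 2 & \bar2 & \bar1
\end{array}
\]
Cutting the code after each barred letter splits it into $n$ \emph{blocks}
$w\bar r$, where $w$ is a possibly empty word of unbarred letters. In the
example the blocks are $12\bar2$, $2\bar2$ and $\bar1$. Each block belongs to an
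opener $M$, and its unbarred letters come from the run of closers immediately to
the right of $M$. Thus the chord with opener $M$ is bare precisely when $M$ is
inserted and deleted within the same block. The next lemma shows that this can
be read off from the block alone, without knowing the entries of the tableau.

\begin{lemma}\label{track}
Suppose that $m$ numbers are inserted in succession into a tableau, all entries
being distinct, and that the new cells lie in rows $w_1,\ldots,w_m$. Suppose
that the largest entry $M$ of the result lies in row $r$. Scan
$w=w_1\cdots w_m$ from right to left, underlining the first $r$ encountered,
then the next $r-1$, and so on down to $1$, for as long as possible. Then $M$
was the $j$th number inserted if and only if $w_j$ is an underlined $1$. In
particular, $M$ is one of the inserted numbers if and only if $w$ contains
$1\,2\cdots r$ as a subsequence.
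\end{lemma}

\noindent\textbf{Proof}\quad Being largest, $M$ always stands at the end of its
row. Whenever $M$ enters a row it bumps nothing, and so it occupies the new
cell. Now suppose $M$ is in row $i$ just after the $j$th insertion. If
$w_j\ne i$, then $M$ is not in the new cell, so it was already in row $i$ before
that insertion. If $w_j=i$, then $M$ is in the new cell, so it has just been
bumped from row $i-1$ or, when $i=1$, has just been inserted. Hence the
underlined letters trace the moves of $M$ backward in time. The scan reaches a 1
exactly when $1\,2\cdots r$ is a subsequence of $w$. \qed

\textbf{Definition}\quad A block $w\bar r$ is \emph{admissible} if $w$ does not
contain $1\,2\cdots r$ as a (not necessarily consecutive) subsequence.

For instance, $\bar2$, $2\bar2$ and $21\bar2$ are admissible and $12\bar2$ is
not.

From now on we fix $d\ge2$ and use only the letters $1,\ldots,d$ and
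$\bar1,\ldots,\bar d$. We regard a partition with at most $d$ rows as a vector
in $\mathbb Z^d$, with the letter $i$ adding the unit vector $e_i$ and the
letter $\bar r$ subtracting $e_r$. The \emph{displacement} $\disp(x)$ of a word
$x$ is the total effect of its letters. We say that $x$ \emph{leads from $\mu$
to $\lambda$} if applying its letters in turn to $\mu$ gives a partition at
every stage and ends at $\lambda$.

\begin{theorem}\label{code}
The 1-terminal diagrams of size $n$ with no $(d+1)$-crossing are in bijection
with the pairs consisting of a (possibly empty) standard Young tableau $Q$ with
at most $d-1$ rows and a sequence of $n-1$ admissible blocks leading from the
shape of $Q$ to $\emptyset$.
\end{theorem}

\noindent\textbf{Proof}\quad The first block of the code belongs to the last
chord. By Proposition \ref{bare} and Lemma \ref{track}, a diagram is 1-terminal
if and only if all blocks after the first are admissible and the first block is
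\emph{special}, meaning that the scan of Lemma \ref{track} ends by underlining
its initial letter 1. It remains to list the special blocks that can begin a
code.

Such a block arises by inserting $M$ into the empty tableau, then inserting
smaller numbers $x_1,\ldots,x_m$, and then deleting $M$. We claim that after
$x_j$ has been inserted, the tableau is the insertion tableau of
$x_1\cdots x_j$ with $M$ placed alone in an extra row at the bottom. This
follows by induction on $j$, since an insertion that reaches the row of $M$
simply bumps $M$ one row down. So the shapes in the block determine, and are
determined by, the recording tableau $Q$ of $x_1\cdots x_m$. Every standard
Young tableau is a recording tableau, so every $Q$ yields a special block. If
$Q$ has shape $\mu$ with $\ell$ rows, this block leads from $\emptyset$ to $\mu$
and the largest number of rows it uses is $\ell+1$. The result now follows from
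Theorem \ref{cddsy}. \qed

\section{The Kernel Recurrence}

Write $t^{\alpha}=t_1^{\alpha_1}\cdots t_d^{\alpha_d}$ and define the
\emph{kernel} $K$ to be the sum of $t^{\disp(x)}$ over all admissible blocks
$x$. The unbarred words that avoid the letter $i$ have generating function
$A_i=1/(1-\sum_{j\ne i}t_j)$. A word that contains $1\,2\cdots(j-1)$ but not
$1\,2\cdots j$ as a subsequence factors uniquely as
\[
u_1\,1\,u_2\,2\cdots u_{j-1}\,(j-1)\,u_j,
\]
where $u_i$ avoids $i$, and it forms an admissible block with $\bar r$ exactly
when $j\le r$. Therefore
\begin{equation}\label{eq:K}
K=\sum_{1\le j\le r\le d}\frac{t_1\cdots t_{j-1}\,A_1\cdots A_j}{t_r}.
\end{equation}

Let $\delta=(d-1,\ldots,1,0)$, let
$\Delta_\alpha=\det\big(t_i^{\alpha_j}\big)_{1\le i,j\le d}$ for
$\alpha\in\mathbb Z^d$, and let $f^\mu$ be the number of standard Young tableaux
of shape $\mu$. For a formal power series $g$ in $t_1,\ldots,t_d$, let $\KK g$
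denote the series obtained from the product $Kg$ by discarding every monomial
that has a negative exponent.

\begin{theorem}\label{rec}
Define power series $G_n$ by
\[
G_1=\sum_{\mu}f^{\mu}\Delta_{\mu+\delta},\qquad G_{n+1}=\KK G_n,
\]
where $\mu$ runs over the partitions with at most $d-1$ rows. Then $a_d(n)$ is
the coefficient of $t^{\delta}$ in $G_n$.
\end{theorem}

The proof needs some preparation. Because a block may be arbitrarily long, the
reflection principle of Gessel and Zeilberger \cite{gessel} does not apply as it
stands. We use instead the bracketing reflection of Lascoux and
Sch\"utzenberger, in the manner of Littelmann \cite{littelmann}. What has to be
checked is that this reflection respects admissibility.

Fix $i\in[d-1]$. In a block, read each $i$ or $\overline{i+1}$ as a left
parenthesis, read each $i+1$ or $\bar\imath$ as a right parenthesis, and ignore
the other letters. Match the parentheses in the usual way and call the unmatched
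ones \emph{free}. From left to right the free letters read $\rp^a\lp^b$ for some
$a,b\ge0$. To \emph{flip} a letter is to make the exchange
$i\leftrightarrow i+1$ or $\overline{i+1}\leftrightarrow\bar\imath$, which
reverses the parenthesis. An \emph{$i$-move} flips some of the free letters in
such a way that they then read $\rp^{a'}\lp^{b'}$. An $i$-move leaves the
matched pairs as they were. For example, with $i=1$, the block $2\,1\,2\,\bar2$
reads $\rp\,\lp\,\rp\,\lp$, its middle two letters are matched, and 1-moves turn
it into $1\,1\,2\,\bar2$ and $2\,1\,2\,\bar1$.

\begin{lemma}\label{move}
An $i$-move takes admissible blocks to admissible blocks.
\end{lemma}

\noindent\textbf{Proof}\quad Let the block be $w\bar r$. A move does not affect
letters smaller than $i$, so there is nothing to prove if $r<i$, or if $w$ does
not contain $1\,2\cdots(i-1)$ as a subsequence. Otherwise let $v$ be the part of
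$w$ that follows the shortest prefix containing $1\,2\cdots(i-1)$; if $i=1$,
then $v=w$. A move does not change the position at which $v$ begins, and the
block is inadmissible if and only if $v$ contains $i\,(i+1)\cdots r$.

Note that a factor of $w$ contains $i\,(i+1)$ as a subsequence if and only if it
contains a matched pair. Indeed, if a left parenthesis precedes a right one,
then somewhere from the one to the other a left parenthesis has a right
parenthesis as its successor, and these two are matched.

Suppose $r\ge i+2$. By the preceding observation, a move does not change which
prefixes of $v$ contain $i\,(i+1)$. Nor does it affect the letters larger than
$i+1$. So it preserves admissibility.

Suppose $r=i$ or $r=i+1$. A move may exchange these two cases, but we claim that
in both of them the block is inadmissible if and only if $v$ contains a matched
letter $i$, a condition that no move can alter. If $r=i+1$, the final letter is
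a left parenthesis. So a matched $i$ in $v$ has its partner in $v$, and the
claim follows from the observation. If $r=i$, the block is inadmissible if and
only if $v$ contains an $i$. In that event the last $i$ in $v$ is matched,
because the next parenthesis after it, either an $i+1$ or the final
$\bar\imath$, is a right parenthesis. \qed

In the displacement of a block, coordinate $i$ minus coordinate $i+1$ is the
number of left parentheses minus the number of right ones, namely $b-a$. A flip
changes neither the sum of these two coordinates nor any other coordinate. So
the move $\rp^a\lp^b\to\rp^b\lp^a$ is an involution on admissible blocks that
transposes coordinates $i$ and $i+1$ of the displacement. This proves a fact
that is not apparent from (\ref{eq:K}).

\begin{cor}\label{sym}
The kernel $K$ is symmetric in $t_1,\ldots,t_d$. \qed
\end{cor}

\noindent\textbf{Proof of Theorem \ref{rec}}\quad Let $\lambda$ be a partition
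with at most $d$ rows. By Corollary \ref{sym},
\begin{equation}\label{eq:all}
K\Delta_{\lambda+\delta}=\sum_{x}\Delta_{\lambda+\disp(x)+\delta},
\end{equation}
summed over all admissible blocks $x$. Call $x$ \emph{bad} if one of its
prefixes takes $\lambda$ to a vector that is not weakly decreasing. We show that
the bad blocks cancel.

Write a bad block as $x=x'x''$, where $x'$ is the shortest such prefix, and put
$\nu=\lambda+\disp(x')$. A single letter can spoil only one of the inequalities
$\nu_i\ge\nu_{i+1}$, so there is a unique $i$ with $\nu_{i+1}>\nu_i$, and
$\nu_{i+1}=\nu_i+1$. Read $x$ as parentheses for this $i$. At the last letter of
$x'$, the excess of right parentheses over left ones is greater than it has been
before, so this letter is a free right parenthesis. Hence all free letters of
$x$ that lie in $x'$ are right parentheses, and no matched pair has one member
in $x'$ and the other in $x''$.

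The free letters in $x''$ read $\rp^a\lp^b$; change them to $\rp^b\lp^a$. This
is an $i$-move, so by Lemma \ref{move} the new block is admissible. It is bad
with the same prefix $x'$, and so we have an involution on the bad blocks. The
involution transposes coordinates $i$ and $i+1$ of $\disp(x'')$, while these two
coordinates of $\nu+\delta$ are equal. It therefore transposes two coordinates
of $\lambda+\disp(x)+\delta$ and reverses the sign of the determinant, which in
particular vanishes at a fixed point.

If $x=w\bar r$ is not bad, then every prefix of $w$ takes $\lambda$ to a
partition, and $\lambda+\disp(x)$ is weakly decreasing with last coordinate at
least $-1$. When this coordinate is $-1$, every monomial of
$\Delta_{\lambda+\disp(x)+\delta}$ has a negative exponent. Otherwise none does,
and $x$ leads from $\lambda$ to a partition. Thus (\ref{eq:all}) gives
\[
\KK\Delta_{\lambda+\delta}=\sum_{\rho}N(\lambda,\rho)\,\Delta_{\rho+\delta},
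\]
where $N(\lambda,\rho)$ is the number of admissible blocks leading from
$\lambda$ to $\rho$. Since $\KK$ lowers degrees by at most 1, it may be applied
to $G_n$ term by term. By induction,
$G_n=\sum_\lambda c_n(\lambda)\Delta_{\lambda+\delta}$, where $c_n(\lambda)$
counts the pairs consisting of a standard Young tableau $Q$ with at most $d-1$
rows and $n-1$ admissible blocks leading from the shape of $Q$ to $\lambda$. The
coefficient of $t^\delta$ is $c_n(\emptyset)$, which is $a_d(n)$ by Theorem
\ref{code}. \qed

\section{The Semi-Baxter Numbers Count Triangle-Free Diagrams}

A permutation $\pi$ is \emph{semi-Baxter} if there are no indices $i<j<k-1$ with
$\pi_{j+1}<\pi_i<\pi_k<\pi_j$. Bouvel, Guerrini, Rechnitzer and Rinaldi
\cite[Prop.~3]{bouvel} showed that the number $SB_n$ of semi-Baxter permutations
of $[n]$ is the number of vertices on level $n$ of the following labeled tree.
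The root, on level 1, has label $(1,1)$, and the children of a vertex labeled
$(h,k)$ are labeled
\begin{equation}\label{eq:rule}
(1,k+1),\ \ldots,\ (h,k+1),\quad (h+k,1),\ (h+k-1,2),\ \ldots,\ (h+1,k).
\end{equation}

\begin{theorem}\label{semibaxter}
For $n\ge1$, the number of triangle-free 1-terminal diagrams of size $n+1$ is
$SB_n$.
\end{theorem}

We prove this by finding a family of power series on which $\KK$ acts according
to (\ref{eq:rule}). Take $d=2$ and put
\[
y_i=\frac1{1-t_i},\qquad z=y_1y_2,\qquad E_h=t_1y_1^h-t_2y_2^h\quad(h\ge0).
\]
Then $A_1=y_2$ and $A_2=y_1$, and (\ref{eq:K}) becomes
\[
K=\frac{y_2}{t_1}+\frac{y_2}{t_2}+\frac{t_1z}{t_2}
 =\frac{(t_1+t_2-t_1t_2)\,z}{t_1t_2}=\frac{z-1}{t_1t_2}.
\]

\begin{prop}\label{action}
For $h\ge1$ and $k\ge0$,
\[
\KK(z^kE_h)=\sum_{i=1}^{h}z^{k+1}E_i+\sum_{j=1}^{k}z^{j}E_{h+k+1-j}.
\]
\end{prop}

\noindent\textbf{Proof}\quad Since $t_iy_i=y_i-1$, we have $E_1=y_1-y_2=zE_0$
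and $y_1+y_2=1+z-t_1t_2z$. The recurrence $E_{m+1}=(y_1+y_2)E_m-zE_{m-1}$ can
therefore be written as
\begin{equation}\label{eq:three}
t_1t_2\,zE_m=(zE_m-E_{m+1})-(zE_{m-1}-E_m)\qquad(m\ge1).
\end{equation}
The series $g=(z-1)z^kE_h$ has no constant term, so its monomials that are not
divisible by $t_1t_2$ add up to $g(t_1,0)+g(0,t_2)=E_{h+k+1}-E_{h+k}$. Hence
\begin{equation}\label{eq:cut}
t_1t_2\,\KK(z^kE_h)=(z-1)z^kE_h-E_{h+k+1}+E_{h+k}.
\end{equation}
For $k=0$ the right side of (\ref{eq:cut}) is $zE_h-E_{h+1}$. Summing
(\ref{eq:three}) over $1\le m\le h$ and using $zE_0=E_1$, we see that this
equals $t_1t_2\,z(E_1+\cdots+E_h)$, as required. For $k\ge1$, put $m=h+k$. Then
(\ref{eq:cut}) and (\ref{eq:three}) give
\[
t_1t_2\big(\KK(z^kE_h)-z\,\KK(z^{k-1}E_h)\big)
=E_m-E_{m+1}+zE_m-zE_{m-1}=t_1t_2\,zE_m.
\]
So $\KK(z^kE_h)=z\,\KK(z^{k-1}E_h)+zE_{h+k}$, and the formula follows by
induction on $k$. \qed

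\noindent\textbf{Proof of Theorem \ref{semibaxter}}\quad When $d=2$, the
partitions $\mu$ in Theorem \ref{rec} have at most one row. So
$G_1=\sum_{m\ge0}(t_1^{m+1}-t_2^{m+1})=E_1$, and $G_2=\KK E_1=zE_1$. Attach the
series $z^kE_h$ to each vertex of the tree with label $(h,k)$. The root receives
$G_2$, and Proposition \ref{action} says that $\KK$ sends the series of a vertex
to the sum of the series of its children. Thus $G_{n+1}$ is the sum of the
series on level $n$. Here $t^\delta=t_1$, and the coefficient of $t_1$ in
$z^kE_h$ is always 1. Hence $a_2(n+1)=SB_n$. \qed

\section{The Growth Rate}

Setting all the $t_i$ equal to $t$ in (\ref{eq:K}) gives
\[
\kappa(t)=\sum_{w\bar r\ \text{admissible}}t^{|w|-1}
=\sum_{j=1}^{d}\frac{(d-j+1)\,t^{j-2}}{(1-(d-1)t)^{j}},
\qquad 0<t<\frac1{d-1}.
\]
This function tends to infinity at both ends of the interval, so it attains its
minimum value $\gamma_d$ at an interior point $\tau$.

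\begin{theorem}\label{growth}
For every $d\ge2$, $\ \lim_{n\to\infty}a_d(n)^{1/n}=\gamma_d$.
\end{theorem}

Before the proof, we record some values. For $d=2$ we find
$\tau=(3-\sqrt5)/2$ and $\gamma_2=(11+5\sqrt5)/2$, in agreement with the
asymptotics of the semi-Baxter numbers in \cite{bouvel}.
\[
\begin{array}{c|ccccc|cc}
d\,\backslash\,n & 1 & 2 & 3 & 4 & 5 & \gamma_d & 4d^2\\ \hline
2 & 1 & 1 & 2 & 6  & 23  & 11.09 & 16\\
3 & 1 & 1 & 3 & 14 & 87  & 31.45 & 36\\
4 & 1 & 1 & 3 & 15 & 104 & 59.70 & 64\\
5 & 1 & 1 & 3 & 15 & 105 & 95.82 & 100
\end{array}
\]
\centerline{Values of $a_d(n)$, with $\gamma_d$ rounded to two places}

\medskip
\noindent\textbf{Proof of Theorem \ref{growth}}\quad Give the block $w\bar r$
the weight $\tau^{|w|-1}$, and weight a sequence of blocks by the product. A
sequence leading from $\mu$ to $\emptyset$ has weight $\tau^{-|\mu|}$, and all
sequences of $n-1$ admissible blocks together have weight $\gamma_d^{\,n-1}$.
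There are at most $(d-1)^m$ standard Young tableaux with $m$ cells and at most
$d-1$ rows. So Theorem \ref{code} yields the upper bound
\[
a_d(n)\le\sum_{m\ge0}(d-1)^m\tau^m\gamma_d^{\,n-1}
=\frac{\gamma_d^{\,n-1}}{1-(d-1)\tau}.
\]

For the lower bound, let $s_m$ be the number of sequences of $m$ admissible
blocks with total displacement 0, with no requirement that they stay among the
partitions. Each such sequence has exactly $2m$ letters. We first show that
\begin{equation}\label{eq:free}
\sup_{m\ge1}\,s_m^{1/m}\ge\gamma_d.
\end{equation}
Choose admissible blocks independently at random, each with probability equal to
its weight divided by $\gamma_d$, and let $S_m$ be the total displacement of the
first $m$ of them. Then $\Pr(S_m=0)=s_m/\gamma_d^{\,m}$. The coordinates of
$S_1$ have finite variance because $\tau<1/(d-1)$. Their sum has mean
$\tau\kappa'(\tau)/\gamma_d=0$, and so, by Corollary \ref{sym}, each of them has
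mean 0. By Chebyshev's inequality there is a constant $C$ such that
$\|S_m\|_1\le C\sqrt m$ with probability at least $1/2$ for all $m$.

Now the blocks
\[
\bar r\ \ (1\le r\le d),\qquad 21\bar2,\qquad
jj\bar\jmath\ \ (2\le j\le d),\qquad 2\bar2
\]
are admissible and have displacements $-e_r$, $e_1$, $e_j$ and $0$,
respectively. Let $p>0$ be the least of their probabilities, and put
$k=\lceil C\sqrt m\,\rceil$. Any integer vector of 1-norm at most $k$ can be
cancelled by exactly $k$ of these blocks. So $\Pr(S_{m+k}=0)\ge p^k/2$. Taking
$(m+k)$th roots and letting $m\to\infty$ gives (\ref{eq:free}).

Finally, fix $m$ and let $\lambda=2m\cdot(d,d-1,\ldots,1)$. Consecutive parts of
$\lambda$ differ by $2m$ and its last part is $2m$, so each of the $s_m$
sequences leads from $\lambda$ to $\lambda$, as does the block $2\bar2$. Start
with the one-row tableau $Q$ having $\lambda_1+1$ cells. The admissible block
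$2^{\lambda_2}3^{\lambda_3}\cdots d^{\lambda_d}\,\bar1$, where exponents denote
repetition, leads from its shape to $\lambda$. Follow it by any $q$ of the $s_m$
sequences, then by fewer than $m$ copies of $2\bar2$, and then by a fixed
sequence of $|\lambda|$ one-letter blocks leading to $\emptyset$. By Theorem
\ref{code}, for all large $n$,
\[
a_d(n)\ge s_m^{\,q},\qquad q=\left\lfloor\frac{n-2-|\lambda|}{m}\right\rfloor.
\]
Hence $\liminf a_d(n)^{1/n}\ge s_m^{1/m}$ for every $m$, and (\ref{eq:free})
completes the proof. \qed

\section{Bipartite Diagrams and Baxter Permutations}

A semi-Baxter permutation $\pi$ is \emph{Baxter} if, in addition, there are no
indices $i<j<k-1$ with $\pi_j<\pi_k<\pi_i<\pi_{j+1}$. We need the following
description \cite{chung,bousquet}. Each Baxter permutation of $[n+1]$ is
obtained exactly once by inserting $n+1$ into a Baxter permutation of $[n]$,
either immediately before a left-to-right maximum or immediately after a
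right-to-left maximum, and every such insertion gives a Baxter permutation.
Label a permutation $(p,q)$ if it has $p$ left-to-right and $q$ right-to-left
maxima. The insertions of the first kind then produce the labels
\begin{equation}\label{eq:first}
(1,q+1),\ \ldots,\ (p,q+1),
\end{equation}
and each adds one to the number of descents. Those of the second kind produce
\begin{equation}\label{eq:second}
(p+1,1),\ \ldots,\ (p+1,q),
\end{equation}
and each adds one to the number of ascents.

The intersection graph of a 1-terminal diagram is connected, since passing
repeatedly to a right neighbor takes any chord to the terminal one. If the graph
is bipartite, it therefore has a unique proper coloring in red and blue with the
terminal chord red.

\begin{theorem}\label{baxter}
For $n\ge1$ there is a bijection from bipartite 1-terminal diagrams of size
$n+1$ to Baxter permutations of $[n]$ that sends a diagram with $k+1$ blue
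chords to a permutation with $k$ descents.
\end{theorem}

\noindent\textbf{Proof}\quad The \emph{root} of a diagram is the chord with
opener 1, and a \emph{gap} is the space between two consecutive points. A chord
\emph{covers} the gaps between its endpoints. The root is not a right neighbor
of any chord, so deleting it from a 1-terminal diagram of size at least 2 leaves
a 1-terminal diagram. Conversely, let us add a new root to a 1-terminal diagram
$D$. If its closer is placed before or after all the points of $D$, the new root
is a second terminal chord. If its closer is placed in a gap, its neighbors are
the chords covering that gap, and all of them are right neighbors. There is at
least one because $D$ is connected, so the new diagram is 1-terminal.

Now let $D$ be bipartite. Call a gap \emph{red} if all chords covering it are
red, \emph{blue} if all are blue, and \emph{mixed} otherwise. The new diagram is
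bipartite exactly when the chosen gap is not mixed. Label $D$ by $(p,q)$ if it
has $p$ red and $q$ blue gaps.

Suppose we choose the $i$th red gap from the right, so that the new root is
blue. The gaps to the right of its closer, including the right half of the
chosen gap, keep their covering chords. The old gaps to the left of its closer,
including the left half of the chosen gap, gain a blue covering chord. Among
these, the red ones become mixed and the others keep their status. There is also
one new gap, just after the opener of the new root, and it is blue. So the new
label is $(i,q+1)$. Thus adding a blue root produces the labels
(\ref{eq:first}) and, in the same way, adding a red root produces the labels
(\ref{eq:second}).

The only 1-terminal diagram of size 2 is $1\,3/2\,4$. It has one blue chord and
label $(1,1)$, and the permutation $1$ has no descents and label $(1,1)$. The
labels in (\ref{eq:first}) and (\ref{eq:second}) are all distinct. So we obtain
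the bijection by matching a diagram with the permutation that is built up
through the same sequence of labels. Each blue root added along the way
corresponds to one more descent. \qed

For example, $1\,5/2\,4/3\,6$ has label $(1,2)$ and two blue chords and goes to
the permutation $2\,1$, while $1\,3/2\,5/4\,6$ has label $(2,1)$ and one blue
chord and goes to $1\,2$. Mallows \cite{mallows} counted the Baxter permutations
of $[n]$ with $k$ descents, and his formula gives the following refinement of
(\ref{eq:bax}).

\begin{cor}
The number of bipartite 1-terminal diagrams of size $n+1$ with $k+1$ blue chords
is
\[
\binom{n+1}{k}\binom{n+1}{k+1}\binom{n+1}{k+2}\bigg/
\left[\binom{n+1}{1}\binom{n+1}{2}\right].
\]
\end{cor}

\textbf{Remark}\quad A properly 2-colored diagram is a shuffle of two
parenthesis words, and such shuffles encode planar maps with a spanning tree. In
that setting the counterpart of a terminal chord is an active edge in the sense
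of Bernardi \cite{bernardi}, and the link between the absence of active edges
and bipolar orientations, another Baxter family, appears in the work of Gwynne,
Kassel, Miller and Wilson \cite{gwynne}. Theorem \ref{baxter} is thus a close
relative of their observation, although the proof above makes no use of maps.

The semi-Baxter numbers satisfy a linear recurrence with polynomial coefficients
\cite{bouvel}, and so, for each $d$, do the numbers of unrestricted diagrams
with no $(d+1)$-crossing \cite{chen}. Is there any $d\ge3$ for which $a_d(n)$
satisfies such a recurrence?

\end{document}
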